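\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\newtheorem*{facts}{Facts}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\overline{\mathbb C}}

\title{Remarks on convergent rational maps and invariant line fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction and main statements}

Consider a rational map whose Fatou set is non-empty and whose postcritical
set has area zero. A theorem of Makienko \cite[Theorem A]{Mak1} says that if
the map is \emph{convergent}, which is a boundedness condition on the iterates
of the Ruelle operator, then its Julia set carries no non-trivial invariant
conformal structure. We give a short proof. The idea is to cut an invariant
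structure $\mu$ down to a neighborhood of the postcritical set of small area.
The potential of this piece is uniformly small, and yet its pullbacks converge
to the whole of $\mu$. For a convergent map the pullbacks cannot magnify the
potential without bound at the points of a certain orbit. So the potential of
$\mu$ vanishes on that orbit, and a count of zeros gives $\mu=0$.

The formula defining convergence in \cite{Mak1} lacks a summation that the
proof there requires. We restore it. Remark~\ref{reading} says exactly what is
covered and what is not.

\subsection*{Main results}
Let $R$ be a rational map of degree $d\ge2$, with Fatou set $F(R)$ and Julia
set $J(R)$. The postcritical set $Pc(R)$ is the closure of the union of the
forward orbits of the critical values, and $m$ is Lebesgue measure. The Ruelle
and Beltrami operators are
\[
R^*\phi(z)=\sum_{R(w)=z}\frac{\phi(w)}{R'(w)^2},\qquad
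B_R\mu=\mu(R)\,\frac{\overline{R'}}{R'} .
\]
A \emph{non-trivial invariant conformal structure on $J(R)$} is a non-zero
$\mu\in L_\infty(J(R))$ with $B_R\mu=\mu$. Functions on $J(R)$ are extended by
zero. We write $R\in qc_J(K)$ if a quasiconformal homeomorphism $h$ between
neighborhoods of the Julia sets, with $h(J(K))=J(R)$, conjugates the rational
map $K$ to $R$.

Convergence is expressed in a coordinate, and in \cite{Mak1} the coordinate is
chosen so that $\infty$ is a superattracting fixed point. We need less. Call
$R$ \emph{normalized} if $\infty$ is a fixed point lying in $F(R)$. Then
$J(R)$ is a compact subset of $\C$, and each $\nu\in L_\infty(J(R))$ has a
\emph{potential}
\[
F_\nu(x)=\int\nu\,\tau_x\,dm,\qquad\text{where }\ \tau_x(z)=\frac1{z-x}.
\]
Let $c_k$ be the zeros of $R'$ in $\C$. For $x\in\C$ and $n\ge1$ put
\[
s_n(x)=\sum_{j=0}^{n-1}\sum_k
\frac{|(R^*)^j(\tau_x)(c_k)|}{|R''(c_k)\,(R^{n-j-1})'(R(c_k))|}.
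\]
A term with infinite denominator counts as zero. A hypothesis on these sums
presupposes that they make sense: the zeros $c_k$ are simple, and none of them
lies on the forward orbit of $x$ or of any $R(c_l)$.

\begin{definition}
A rational map $K$ is \emph{convergent} if some normalized $R\in qc_J(K)$ has
a forward orbit with at least $2\deg R$ points such that, at every finite
point $x$ of this orbit,
\begin{equation}\tag{$*$}\label{conv}
\liminf_{N\to\infty}\ \frac1N\sum_{n=1}^{N}s_n(x)<\infty .
\end{equation}
\end{definition}

\begin{thmA}
If $K$ is convergent, $F(K)\neq\emptyset$ and $m(Pc(K))=0$, then $J(K)$
carries no non-trivial invariant conformal structure.
\end{thmA}

In \cite{Mak1} the critical points are also assumed to be simple and free of
relations. We use this only as far as it is needed to write down $s_n$. The
three classes of examples in \cite[Corollary A]{Mak1} all satisfy
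\eqref{conv}, and for them we obtain the following.

\begin{corA}
Let $R$ be normalized, with $m(Pc(R))=0$. Suppose that for every finite point
$x$ of some forward orbit with at least $2d$ points the sums $s_n(x)$ make
sense, and that for every $k$ the sequences
\[
u_j=|(R^*)^j(\tau_x)(c_k)|,\qquad v_j=|(R^j)'(R(c_k))|^{-1}
\]
satisfy one of these conditions:
\begin{enumerate}
\item both are summable;
\item one is summable and the other is bounded;
\item both are $O(1/j)$.
\end{enumerate}
Then $R$ is convergent, and $J(R)$ carries no non-trivial invariant conformal
structure.
\end{corA}

We deduce Theorem A from a statement that involves no formula for $s_n$ and
allows multiple critical points and critical relations.

\begin{definition}
A point $x\in\C$ is \emph{tame} for a normalized map $R$ if there is a
constant $C(x)$ such that
\[
\Bigl|\lim_{n\to\infty}F_{B_R^n\nu}(x)\Bigr|\le C(x)\,\|F_\nu\|_\infty
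\]
for every $\nu\in L_\infty(J(R))$ for which the limit exists.
\end{definition}

\begin{thmB}
Let $F(K)\ne\emptyset$ and $m(Pc(K))=0$. Suppose that a normalized map
$R\in qc_J(K)$ of degree $d$ has a forward invariant set $X\subset\CC$ with at
least $2d-2$ finite points, all of them tame. Then $J(K)$ carries no
non-trivial invariant conformal structure.
\end{thmB}

\begin{remark}\label{reading}
The expression printed in the definition in \cite{Mak1} is $s_N(x)/N$, which
is only the last term of the average in \eqref{conv}. That definition enters
the proof of Theorem A once, in \cite[Theorem 29]{Mak1}, where it is used to
assert a bound of the form
\begin{equation}\label{cesaro}
\Bigl|\frac1{N_i}\sum_{n=0}^{N_i}F_{B_R^n\nu}(x)\Bigr|\le C\|F_\nu\|_\infty
\quad\text{for all }\nu\in L_\infty(J(R)),
\end{equation}
along a sequence $N_i\to\infty$. But $s_n(x)$ controls only the $n$-th term of
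this sum (Lemma~\ref{residues} below). To reach \eqref{cesaro} one has to
average over $n$, as is done in \cite[Lemma 22]{Mak1}, to which that proof
refers. This is why we read the definition as \eqref{conv}.

The bound \eqref{cesaro} itself implies that $x$ is tame. So Theorem B gives
the conclusion under every reading of the definition that yields
\eqref{cesaro}. Taken literally, the printed formula would allow $s_n(x)$ to
grow linearly in $n$. We do not prove the theorem under that weaker
hypothesis, and the argument of \cite{Mak1} does not prove it either.
\end{remark}

The proof in \cite{Mak1} passes through theta operators for the Fatou
components, the density and duality theorems of Bers, and mean ergodicity of
$R^*$. The shortest later route that we know is that of Makienko \cite{Mak2}
and of Cabrera and Makienko \cite[Theorem 4.6]{CM1},
\cite[Theorems 1 and 2]{CM2}. It takes a weak limit of Ces\`aro averages in
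$L_1$, obtains a fixed point of $R^*$, shows that its modulus is an invariant
density, and excludes this density by recurrence and theorems of Lyubich and
McMullen. We follow these papers in using Lyubich's theorem, which we prove
below. What we add is to apply it directly to a truncation of $\mu$. This
removes the weak compactness, the fixed points, the invariant measures and the
ergodic theorems. The truncation is the classical device behind the
Hartogs--Rosenthal approximation theorem \cite[Chapter II]{Gam}. Levin
\cite{Lev} combined approximation theorems with the Ruelle operator to study
line fields for $z^d+c$.

From dynamics we quote only that repelling periodic points are dense in the
Julia set and that a non-empty Fatou set is dense in the sphere \cite{Mi}. We
also use that a quasiconformal map preserves null sets and has an invertible
derivative almost everywhere \cite{Ah}.

\section*{Potentials and their zeros}

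We begin with two standard properties of the Cauchy transform.

\begin{facts}
Let $E\subset\C$ be bounded and measurable, and let $|\nu|\le\mathbf 1_E$.
\begin{enumerate}
\item $F_\nu$ is continuous on $\CC$, $F_\nu(x)=O(1/|x|)$ at infinity, and
$\bar\partial F_\nu=-\pi\nu$ as distributions.
\item $\|F_\nu\|_\infty\le2\sqrt{\pi\,m(E)}$.
\end{enumerate}
\end{facts}

The first holds because $1/(\pi z)$ is a locally integrable fundamental
solution of $\bar\partial$. For the second, among all sets $E$ of a given area
the integral $\int_E|\tau_x|\,dm$ is largest for the disk centered at $x$.

The next lemma combines the infinitesimal deformation argument going back to
Sullivan \cite{S} with the count of zeros in \cite[Theorem 23]{Mak1}.

\begin{lemma}\label{zeros}
Let $R$ be normalized, and let $\mu\in L_\infty(J(R))$ satisfy $B_R\mu=\mu$.
If $F_\mu$ vanishes on a forward invariant set $X$ with at least $2d-2$ finite
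points, then $\mu=0$.
\end{lemma}

\begin{proof}
Write $R=P/Q$ in lowest terms, so that $\deg Q<\deg P=d$, and put
\[
G=Q^2\bigl(F_\mu(R)-R'F_\mu\bigr)=Q^2F_\mu(R)-(P'Q-PQ')F_\mu .
\]
This function is continuous on $\C$. Away from the finitely many poles and
critical points of $R$,
\[
\bar\partial G=-\pi Q^2\bigl(\mu(R)\overline{R'}-R'\mu\bigr)=0 .
\]
By Weyl's lemma and removability of isolated singularities, $G$ is entire.
Fact (1) gives $G(z)=O(|z|^{2d-3})$, so $G$ is a polynomial of degree at most
$2d-3$. It vanishes on $X\cap\C$, and hence $G=0$.

Thus $F_\mu(R^n(z))=(R^n)'(z)F_\mu(z)$ on $J(R)$. It follows that $F_\mu$
vanishes at every repelling periodic point, and so on all of $J(R)$. It is
holomorphic on $\CC\setminus J(R)$, so $F_\mu=0$ by the maximum principle.
Therefore $\mu=-\bar\partial F_\mu/\pi=0$.
\end{proof}

\section*{Beltrami differentials near the postcritical set}

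The following lemma is due to Lyubich \cite{Ly}; see also
\cite[Theorem 3.9]{Mc}. We include the usual proof.

\begin{lemma}\label{attract}
If $F(K)\neq\emptyset$, then for almost every $z\in J(K)$ all limit points of
the orbit of $z$ lie in $Pc(K)$.
\end{lemma}

\begin{proof}
Choose the coordinate so that $\infty\in Pc(K)$. Let $z\in J(K)$, and suppose
that $K^{n_i}(z)\to y\notin Pc(K)$ with $n_i\to\infty$. By the Lebesgue
density theorem it suffices to show that $z$ is not a density point of $J(K)$.

Take a disk $D=D(y,r)$ such that $D(y,2r)$ misses $Pc(K)$. We may assume that
$|K^{n_i}(z)-y|<r/2$ for all $i$. The branch $g_i$ of $K^{-n_i}$ sending
$K^{n_i}(z)$ to $z$ is univalent on $D(y,2r)$. It omits $\infty$, because
$Pc(K)$ is forward invariant. Put $\rho_i=|g_i'(y)|$. By Koebe's theorems
there is $M$, independent of $i$, such that
\[
|g_i'|\ge\rho_i/M\ \text{ on }D,\qquad
D(z,\rho_i/M)\subset g_i(D)\subset D(z,M\rho_i).
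\]
We have $\rho_i\to0$. Otherwise infinitely many iterates of $K$ would map a
fixed disk about $z$ into $D$. Their derivatives would then be bounded at a
repelling periodic point in that disk, which is impossible.

The open set $W=D\cap F(K)$ is non-empty. Its image $g_i(W)$ lies in
$F(K)\cap D(z,M\rho_i)$ and has area at least $m(W)\rho_i^2/M^2$. So the Fatou
set fills a definite proportion of arbitrarily small disks about $z$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $h$ be the conjugacy from $K$ to $R$, and put $Z=h(Pc(K)\cap J(K))$. Since
$h$ preserves null sets, $Z$ is a compact set of area zero, and by
Lemma~\ref{attract} almost every orbit in $J(R)$ has all its limit points in
$Z$.

Let $\mu\in L_\infty(J(R))$ satisfy $B_R\mu=\mu$ and $|\mu|\le1$. Given
$\varepsilon>0$, choose a bounded open set $U\supset Z$ with
$m(U)<\varepsilon$, and put $\nu=\mathbf 1_U\,\mu$. Almost every orbit in
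$J(R)$ eventually stays in $U$, so
\[
B_R^n\nu=(\mathbf 1_U\circ R^n)\,\mu\longrightarrow\mu
\quad\text{almost everywhere.}
\]
The function $\tau_x$ is integrable on $J(R)$, so dominated convergence gives
$F_{B_R^n\nu}(x)\to F_\mu(x)$ for every $x\in\C$. If $x$ is tame, then by
Fact (2)
\[
|F_\mu(x)|\le C(x)\,\|F_\nu\|_\infty\le 2C(x)\sqrt{\pi\varepsilon}.
\]
Here $\varepsilon$ is arbitrary, and $F_\mu(\infty)=0$. Hence $F_\mu$ vanishes
on $X$, and $\mu=0$ by Lemma~\ref{zeros}.

It remains to return to $K$. The fixed points of $B_K$ in the open unit ball
of $L_\infty(J(K))$ are the $K$-invariant measurable fields of ellipses on
$J(K)$ of bounded eccentricity, taken up to scale. The derivative of $h$
carries them injectively to $R$-invariant fields of the same kind on $J(R)$.
We have just shown that $R$ has only one such field. So $K$ has only one,
namely the field of circles.
\end{proof}

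\section*{Convergent rational maps}

To see that \eqref{conv} implies tameness we expand $(R^*)^n\tau_x$ in partial
fractions. The expansion is that of \cite[Lemmas 14 and 28]{Mak1}; formulas of
this kind go back to \cite{LSY}.

\begin{lemma}\label{residues}
Let $R$ be normalized, and suppose that the sums $s_n(x)$ make sense. Then for
all $\nu\in L_\infty(J(R))$ and $n\ge1$,
\[
|F_{B_R^n\nu}(x)|\le\bigl(1+2s_n(x)\bigr)\,\|F_\nu\|_\infty .
\]
\end{lemma}

\begin{proof}
At infinity $1/R'$ tends to the multiplier $\lambda$ of that fixed point, and
$|\lambda|\le1$. Let $\phi=\sum_y\alpha_y\tau_y$ be a finite sum in which no
$y$ is a zero of $R'$. The rational function $\phi/R'$ has only simple poles
and vanishes at infinity, so
\begin{equation}\label{pf}
\frac{\phi}{R'}=\sum_y\frac{\alpha_y}{R'(y)}\,\tau_y
+\sum_k\frac{\phi(c_k)}{R''(c_k)}\,\tau_{c_k}.
\end{equation}
Terms in which $y$ is a pole of $R$ are zero and are dropped. Comparing the
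terms of order $1/z$ at infinity shows that the coefficients on the right add
up to $\lambda\sum_y\alpha_y$.

Let $b\in\C$ with $R(b)\ne\infty$. The function
$w\mapsto\tau_b(w)/(R(w)-z)$ is $O(|w|^{-2})$ at infinity, so its residues add
up to zero. For all but finitely many $z$ this reads
\[
\sum_{R(w)=z}\frac{\tau_b(w)}{R'(w)}=\tau_{R(b)}(z).
\]
Hence $R^*\phi$ is obtained from the right side of \eqref{pf} by replacing
each $\tau_b$ with $\tau_{R(b)}$. By induction on $n$,
\begin{equation}\label{iterate}
(R^*)^n\tau_x=\frac{\tau_{R^n(x)}}{(R^n)'(x)}
+\sum_{j=0}^{n-1}\sum_k
\frac{(R^*)^j(\tau_x)(c_k)}{R''(c_k)\,(R^{n-j-1})'(R(c_k))}\,
\tau_{R^{n-j}(c_k)},
\end{equation}
and the coefficients add up to $\lambda^n$. The moduli of the coefficients in
the double sum add up to $s_n(x)$. So the remaining coefficient has modulus at
most $1+s_n(x)$.

Finally, a change of variables gives
\[
F_{B_R^n\nu}(x)=\int(B_R^n\nu)\,\tau_x\,dm=\int\nu\,(R^*)^n\tau_x\,dm .
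\]
By \eqref{iterate} this is a linear combination of values of $F_\nu$, and the
moduli of its coefficients add up to at most $1+2s_n(x)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $R$ and the orbit $X$ be as in the definition of a convergent map. The set
$X$ is forward invariant and has at least $2d-1$ finite points. At each of
them \eqref{conv} implies $\liminf_n s_n(x)<\infty$. By Lemma~\ref{residues},
$x$ is then tame, with $C(x)=1+2\liminf_n s_n(x)$. Now apply Theorem B.
\end{proof}

The proof shows that \eqref{conv} may be weakened to
$\liminf_n s_n(x)<\infty$.

\begin{proof}[Proof of Corollary A]
In each of the three cases the sums $\sum_{j=0}^{n-1}u_jv_{n-1-j}$ are bounded
in $n$. There are finitely many $c_k$, so $s_n(x)$ is bounded and \eqref{conv}
holds. Since $\infty\in F(R)$, Theorem A applies with $K=R$.
\end{proof}

\begin{thebibliography}{Mak2}

\bibitem[Ah]{Ah} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings},
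2nd ed., Amer. Math. Soc., 2006.

\bibitem[CM1]{CM1} C. Cabrera and P. Makienko, \emph{On the fixed points of
the Ruelle operator}, arXiv:1503.01430.

\bibitem[CM2]{CM2} C. Cabrera and P. Makienko, \emph{On hyperbolic metric and
asymptotically finite invariant differentials in holomorphic dynamics},
arXiv:1509.07105.

\bibitem[Gam]{Gam} T. W. Gamelin, \emph{Uniform algebras}, Prentice-Hall,
1969.

\bibitem[Lev]{Lev} G. Levin, \emph{On an analytic approach to the Fatou
conjecture}, Fund. Math. \textbf{171} (2002), 177--196.

\bibitem[LSY]{LSY} G. Levin, M. Sodin and P. Yuditski, \emph{A Ruelle operator
for a real Julia set}, Comm. Math. Phys. \textbf{141} (1991), 119--132.

\bibitem[Ly]{Ly} M. Yu. Lyubich, \emph{On typical behavior of the trajectories
of a rational mapping of the sphere}, Soviet Math. Dokl. \textbf{27} (1983),
22--25.

\bibitem[Mak1]{Mak1} P. M. Makienko, \emph{Remarks on Ruelle operator and
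invariant line fields problem}, arXiv:math/0110093.

\bibitem[Mak2]{Mak2} P. M. Makienko, \emph{Remarks on the dynamic of the
Ruelle operator and invariant differentials}, Dal'nevost. Mat. Zh. \textbf{8}
(2008), 180--205; arXiv:0804.4637.

\bibitem[Mc]{Mc} C. T. McMullen, \emph{Complex dynamics and renormalization},
Ann. of Math. Studies 135, Princeton Univ. Press, 1994.

\bibitem[Mi]{Mi} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed.,
Ann. of Math. Studies 160, Princeton Univ. Press, 2006.

\bibitem[S]{S} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics
I}, Ann. of Math. \textbf{122} (1985), 401--418.

\end{thebibliography}

\end{document}
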